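\documentclass{amsart}
\usepackage[english]{babel}

\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\C}{{\mathbf{C}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\II}{II}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[Laplace equations and sums of curves]{Surfaces in abelian varieties, Laplace equations and sums of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a surface generating a complex abelian variety of dimension $g\geq 5$. If $Y$ is dominated by a product of curves, then $Y$ is a sum of two curves and hence satisfies a Laplace equation. This obstruction goes back to Serre. We show that the converse is false for every $g\geq 5$. Our surfaces lie in $E^g$, with $j(E)=0$, and their $n$-th osculating spaces have dimension $\min(2n,g)$ for all $n$. They are not sums of two curves, and for $g\geq 2k^2+6$ they are not contained in any sum of $k$ curves. We also construct subvarieties of dimension $m=3,4,5$ whose second osculating space has dimension $2m$ and which are not sums of subvarieties of positive dimension.
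\end{abstract}

\maketitle

\section{Introduction}\label{secInt}
Let $A=V/\Lambda$ be a complex abelian variety of dimension $g$, and let $Y\subset A$ be an irreducible surface which generates $A$, i.e., which lies in no translate of a proper abelian subvariety. Near a general point, $Y$ is parametrized by a holomorphic function $u(x,y)$ with values in $V$. Denote by $o_n(Y)$ the dimension of the span of the partial derivatives of $u$ of orders $1,\dots,n$.

For $g\geq 5$ the expected value of $o_2(Y)$ is $5$. One says that $Y$ \emph{satisfies a Laplace equation} if $o_2(Y)\leq 4$. This happens when $Y=C_1+C_2$ is a sum of two curves, since one can then take $u=a(x)+b(y)$, so that $\pa_x\pa_y u=0$. A surface in $A$ is a sum of two curves exactly when it is dominated by a product of curves. Serre \cite{Serre} used the resulting local obstruction to answer a question of Grothendieck: there are surfaces which no product of curves dominates. Obstructions of a Hodge-theoretic nature were later studied by Schoen \cite{Schoen}.

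We consider the converse:
\begin{quote}
\emph{Suppose that $g\geq 5$ and that $Y$ satisfies a Laplace equation. Is $Y$ a sum of two curves?}
\end{quote}
For the Gauss map there is a rigidity statement of this kind. Griffiths and Harris \cite[Section 4]{GH} proved that a subvariety of $A$ with degenerate Gauss map is a union of translates of a nonzero abelian subvariety. In projective space, surfaces satisfying a Laplace equation have been studied since C.~Segre \cite{Segre} and are still not classified; see \cite{MMO}. For abelian varieties we know of no earlier answer to the above question, nor of a place where it is stated in print.

We show that the answer is negative for every $g\geq 5$. Let $E$ be the elliptic curve with $j$-invariant $0$. We construct a surface $Y\subset E^g$ with
\begin{equation}\label{eqnOsc}
o_n(Y)=\min(2n,g)\quad\mbox{for all } n\geq 1,
\end{equation}
which is not a sum of two curves. The statement cannot be repaired by allowing a bounded number of curves, because
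\begin{equation}\label{eqnBnd}
Y\subset C_1+\dots+C_k\quad\mbox{implies}\quad 2k^2+6>g.
\end{equation}
On the other hand, the answer is positive if $Y$ is smooth and the Laplace equation is nondegenerate at every point (Proposition~\ref{prpSplit}). We do not decide the question for simple $A$, or for arbitrary smooth $Y$.

The construction starts from the Euler--Poisson--Darboux equation \cite{Darboux}
\begin{equation}\label{eqnEPD}
3(x-y)\,\pa_x\pa_y u=\pa_x u-\pa_y u.
\end{equation}
One of its solutions is an elliptic integral of the first kind in the variable $x/y$. The equation is invariant under $(x,y)\mapsto (x-c,y-c)$, whereas this solution is not. Its translates therefore give arbitrarily many maps to $E$ which satisfy one and the same equation.

In Section~\ref{secSum} we collect the local facts on sums that we need. Section~\ref{secCon} contains the construction and the proof of (\ref{eqnOsc}). In Section~\ref{secBnd} we prove (\ref{eqnBnd}), using the argument behind Bol's bound for the rank of a planar web. In Section~\ref{secHigh} we treat dimensions up to $5$. There the elliptic integral is replaced by the hypergeometric integrals with Euclidean monodromy which appear in the work of Deligne and Mostow \cite{DM}.

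\section{Osculating spaces of sums}\label{secSum}
All varieties are defined over $\C$. Subvarieties are closed and irreducible.

\begin{definition}
Let $Y\subset A=V/\Lambda$ be a subvariety of dimension $m$. A \emph{chart} of $Y$ is a holomorphic map $u$ from a polydisc in $\C^m$ to $V$ which induces an isomorphism onto an open subset of the smooth locus of $Y$. The \emph{$n$-th osculating space} $T^n\subset V$ at a point is the span of the partial derivatives of $u$ of orders $1,\dots,n$ at that point. It does not depend on the chart. Its maximal dimension, which is attained at a general point, is denoted by $o_n(Y)$.
\end{definition}

The second derivatives of $u$, taken modulo $T^1$, define the second fundamental form $\II:\mathrm{Sym}^2T^1\to V/T^1$. If $o_n(Y)=\dim A$ for some $n$, then $Y$ generates $A$.

The following observation is essentially due to Serre \cite{Serre}. We include a proof.

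\begin{proposition}\label{prpSerre}
For a surface $Y\subset A$ the following are equivalent:
\begin{enumerate}
\item there is a dominant rational map from a product of curves to $Y$;
\item $Y$ is a sum of two curves;
\item $Y$ has a chart of the form $a(s)+b(t)$.
\end{enumerate}
These conditions imply that $o_n(Y)\leq 2n$ for all $n$.
\end{proposition}

\begin{proof}
Assume (1). We may take the curves smooth and projective. The map to $A$ is then a morphism, and by the rigidity lemma it is a sum of maps $f_i$ defined on the factors. At a general point two of the $f_i$ have independent derivatives. Fixing the remaining variables gives (2). Clearly (2) implies (1), and it implies (3) by generic smoothness.

Assume (3). If $Y$ is a translate of an abelian surface, then (2) is clear. If $Y$ is invariant under translation by an elliptic curve $E'$, then $Y=E'+C$ for any curve $C\subset Y$ which is not a translate of $E'$. In the remaining case the stabilizer of $Y$ is finite. Choose $s_0,s_1$ such that the image $e\in A$ of $a(s_0)-a(s_1)$ does not stabilize $Y$. The arc $a(s_0)+b(t)$ lies in $Y\cap(Y+e)$, which has dimension at most $1$. So the Zariski closure of the arc $b$ is a curve $C_2$. In the same way $a$ gives a curve $C_1$. The variety $C_1+C_2$ has dimension at most $2$ and contains an open subset of $Y$, so it equals $Y$.

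The last assertion follows from (3), since all mixed derivatives vanish.
\end{proof}

\begin{proposition}\label{prpSplit}
Let $Y\subset A$ be a smooth surface. Suppose that at every point the kernel of $\II$ is a line, spanned by the product of two independent tangent vectors. Then $Y$ is a sum of two curves.
\end{proposition}

\begin{proof}
On an \'etale cover of degree at most $2$ the two directions split the tangent bundle as $L_1\oplus L_2$. Write $du=\alpha_1+\alpha_2$, where $\alpha_1$ vanishes on $L_2$ and $\alpha_2$ on $L_1$. The $\alpha_i$ are $V$-valued holomorphic $1$-forms on a smooth projective surface, and hence closed. In local coordinates $s,t$ adapted to the two foliations this means that $\alpha_1=a'(s)ds$ and $\alpha_2=b'(t)dt$. Now apply Proposition~\ref{prpSerre}.
\end{proof}

To show that a subvariety is not a sum we use the first order terms of its Laplace equations. We write $\pa_i$ for $\pa/\pa x_i$.

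\begin{lemma}\label{lemNoSum}
Let $Y\subset A$ have dimension $m\geq 2$. Suppose that $Y$ has a chart $u(x_1,\dots,x_m)$ such that
\begin{enumerate}
\item the $2m$ vectors $\pa_iu,\pa_i^2u$ are linearly independent at every point;
\item for $i\neq j$ we have $\pa_i\pa_ju=\gamma_{ij}(\pa_iu-\pa_ju)$, with $\gamma_{ij}$ nowhere zero.
\end{enumerate}
Then $Y$ is not a sum of two subvarieties of positive dimension.
\end{lemma}

\begin{proof}
Suppose that $Y=Y_1+Y_2$ with $\dim Y_1,\dim Y_2>0$. By generic smoothness, some point of the chart is the sum of smooth points of $Y_1$ and $Y_2$ whose tangent spaces span $T^1$. Since $m\geq 2$, these tangent spaces contain nonzero subspaces whose direct sum is $T^1$. Choose local submanifolds of $Y_1$ and $Y_2$ tangent to these subspaces. This gives a second chart $a(s)+b(t)$ at the same point, where $s$ and $t$ are nonempty sets of variables. Let $T^1=W_1\oplus W_2$ be the corresponding decomposition at nearby points. Then $\II(W_1,W_2)=0$.

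In the coordinates $x_i$, assumption (2) gives
\[
\II(v,w)=\sum_i v_iw_i\,\pa_i^2u \bmod T^1.
\]
By (1) we get $v_iw_i=0$ for all $v\in W_1$, $w\in W_2$ and all $i$. Hence each $dx_i$ vanishes on exactly one of $W_1$ and $W_2$. So $W_1$ and $W_2$ are the coordinate subspaces of a partition $\{1,\dots,m\}=I\sqcup J$, and by continuity this partition is locally constant. It follows that $s$ depends only on the $x_i$ with $i\in I$, and $t$ only on the $x_j$ with $j\in J$. Thus $\pa_i\pa_ju=0$ for $i\in I$ and $j\in J$. By (2) we obtain $\pa_iu=\pa_ju$, contradicting (1).
\end{proof}

\section{Construction of the surfaces}\label{secCon}
Let $E$ be the smooth projective model of $w^3=s(s-1)$. This is a cyclic triple cover of the line with three branch points, so it has genus $1$ and $j$-invariant $0$. Take the point at infinity as origin, and identify the Lie algebra of $E$ with $\C$ by means of the holomorphic form $ds/w^2$.

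Fix $g\geq 4$ and distinct numbers $c_1,\dots,c_g\in\C$. Let $U\subset\C^2$ be the complement of the lines $x=y$, $x=c_i$ and $y=c_i$. On $U$ the functions
\[
s_i=\frac{x-c_i}{y-c_i}
\]
omit the values $0,1,\infty$. Hence the equations $w_i^3=s_i(s_i-1)$ define a finite \'etale cover of $U$. Let $X$ be a connected component of this cover. The pairs $(s_i,w_i)$ define a morphism $X\to E^g$.

\begin{definition}
Let $Y_g\subset E^g$ be the closure of the image of $X$.
\end{definition}

We use $x,y$ as local coordinates on $X$. Locally the morphism lifts to a map $u=(u_1,\dots,u_g)$ with values in $\C^g$, where $du_i=ds_i/w_i^2$. Put $\lambda_i=s_i/w_i^2$. Then
\begin{equation}\label{eqnDer}
\pa_xu_i=\frac{\lambda_i}{x-c_i},\qquad
\pa_yu_i=-\frac{\lambda_i}{y-c_i},\qquad
\lambda_i^3=\frac{(x-c_i)(y-c_i)}{(x-y)^2}.
\end{equation}
The last formula gives
\begin{equation}\label{eqnLog}
\frac{\pa_x\lambda_i}{\lambda_i}=\frac1{3(x-c_i)}-\frac2{3(x-y)},\qquad
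\frac{\pa_y\lambda_i}{\lambda_i}=\frac1{3(y-c_i)}+\frac2{3(x-y)}.
\end{equation}

\begin{lemma}\label{lemEPD}
The map $u$ satisfies (\ref{eqnEPD}).
\end{lemma}

\begin{proof}
By (\ref{eqnDer}) and (\ref{eqnLog}) we have
\[
3(x-y)\,\pa_x\pa_yu_i
=\lambda_i\left(\frac{x-y}{(x-c_i)(y-c_i)}+\frac{2}{x-c_i}\right)
=\frac{\lambda_i}{x-c_i}+\frac{\lambda_i}{y-c_i}.
\]
The right hand side equals $\pa_xu_i-\pa_yu_i$.
\end{proof}

\begin{proposition}\label{prpOsc}
At every point of $X$, the derivatives of $u$ of orders $1,\dots,n$ span a space of dimension $\min(2n,g)$. This space is spanned by the $\pa_x^ju$ and $\pa_y^ju$ with $1\leq j\leq n$.
\end{proposition}

\beg{proof}
The second statement follows by induction on $n$ from the derivatives of (\ref{eqnEPD}).

For $j\geq 1$ consider the vectors
\[
e_j=\left(\frac{\lambda_i}{(x-c_i)^j}\right)_{i=1}^g,\qquad
f_j=\left(\frac{\lambda_i}{(y-c_i)^j}\right)_{i=1}^g.
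\]
We have $\pa_xu=e_1$, and (\ref{eqnLog}) yields
\[
\pa_xe_j=\left(\frac13-j\right)e_{j+1}-\frac{2}{3(x-y)}\,e_j.
\]
Since $\frac13-j\neq0$, the vectors $\pa_xu,\dots,\pa_x^nu$ have the same span as $e_1,\dots,e_n$. Similarly, $\pa_yu,\dots,\pa_y^nu$ have the same span as $f_1,\dots,f_n$.

Fix $x\neq y$. By partial fractions, the linear combinations of the functions $(x-c)^{-j}$ and $(y-c)^{-j}$ of $c$, for $1\leq j\leq n$, are exactly the functions
\[
\frac{h(c)}{(x-c)^n(y-c)^n},\qquad h\in\C[c],\quad \deg h\leq 2n-1.
\]
All $\lambda_i$ are nonzero. So the dimension we are looking for is the rank of the evaluation of polynomials of degree at most $2n-1$ at $c_1,\dots,c_g$. This rank is $\min(2n,g)$.
\end{proof}

\begin{corollary}\label{corSurf}
The variety $Y_g$ is a surface of general type which generates $E^g$, and $o_n(Y_g)=\min(2n,g)$ for all $n\geq1$. It is not a sum of two curves, and it is not dominated by a product of curves.
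\end{corollary}

\begin{proof}
The case $n=1$ of Proposition~\ref{prpOsc} shows that $u$ is an immersion. So $Y_g$ is a surface, and $u$ is a chart near a general point of $X$. This gives the values $o_n(Y_g)$. Taking $n$ large we see that $Y_g$ generates $E^g$.

Since $g\geq 4$, the vectors $\pa_xu,\pa_yu,\pa_x^2u,\pa_y^2u$ are independent. By Lemmas~\ref{lemEPD} and~\ref{lemNoSum} the surface is not a sum of two subvarieties of positive dimension. By Proposition~\ref{prpSerre} it is not dominated by a product of curves. Moreover, $Y_g\neq Y_g+B$ for every nonzero abelian subvariety $B$. So the stabilizer of $Y_g$ is finite. A subvariety of an abelian variety with finite stabilizer is of general type \cite[Theorem 10.9]{Ueno}.
\end{proof}

\section{Lower bound for the number of curves}\label{secBnd}
If a surface lies in a sum of curves, then its charts are sums of functions of one variable. We show that certain solutions of (\ref{eqnEPD}) with a high order of vanishing are not of this form, already to finite order.

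Let $R=\C[[\xi,\eta]]$, with maximal ideal $\mm$. Fix $k\geq1$ and $t_0,\dots,t_k\in\mm$, with linear parts $\ell_0,\dots,\ell_k$. Assume that the $\ell_i$ are pairwise linearly independent and that $\ell_0=\xi$. For a tuple $a=(a_0,\dots,a_k)$ of elements of $T\C[[T]]$ put
\[
\Sigma(a)=\sum_{i=0}^k a_i(t_i).
\]
Let $\cD\subset\mm$ be the image of the linear map $\Sigma$.

\begin{lemma}\label{lemVdM}
\begin{enumerate}
\item The forms $\ell_0^j,\dots,\ell_k^j$ span a space of dimension $\min(j+1,k+1)$.
\item If $j\geq k+2$, then $\xi^j,\xi^{j-1}\eta,\xi^{j-2}\eta^2,\ell_1^j,\dots,\ell_k^j$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
After scaling we may assume that $\ell_i=\eta+\epsilon_i\xi$ for $i\geq1$, with distinct $\epsilon_i$. The coefficient of $\xi^r\eta^{j-r}$ in $\ell_i^j$ is $\binom jr\epsilon_i^r$. Both statements now follow from the Vandermonde determinant, using $r\leq j-1$ for (1) and $r\leq j-3$ for (2).
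\end{proof}

For $n\geq k$ let
\[
K_n=\{a \bmod T^k \mid \Sigma(a)\in\mm^n\}.
\]
These vector spaces form a decreasing sequence. The next lemma is the usual proof of Bol's bound \cite{PP}, applied to abelian relations which hold only to finite order.

\begin{lemma}\label{lemBol}
Let $n\geq k$.
\begin{enumerate}
\item We have $\dim K_n\leq k(k-1)/2$.
\item If $\Sigma(a)\in\mm^n$ and $a\equiv0 \bmod T^k$, then $a\equiv 0\bmod T^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\Sigma(a)\in\mm^n$ and that $a_i\equiv\alpha_iT^j \bmod T^{j+1}$ for all $i$, where $1\leq j<n$. Then $\sum\alpha_i\ell_i^j=0$. By Lemma~\ref{lemVdM} the solutions of this equation form a space of dimension $\max(k-j,0)$. For $j\geq k$ this proves (2). Filtering $K_n$ by the order of vanishing we obtain $\dim K_n\leq\sum_{j=1}^{k-1}(k-j)$, which is (1).
\end{proof}

\begin{proposition}\label{prpJet}
Let $\gamma\in\C$ be nonzero. There is an integer $N$ with $k+1\leq N\leq k^2+2$ such that
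\[
\xi^N+\gamma\,\xi^N\eta\notin\cD+\mm^{N+2}.
\]
\end{proposition}

\begin{proof}
Write $t_0\equiv\xi+q \bmod \mm^3$, with $q=q_0\xi^2+q_1\xi\eta+q_2\eta^2$.

Call $N$ \emph{good} if $K_N=K_{N+2}$. By Lemma~\ref{lemBol} there are at most $k(k-1)/2$ integers $n\geq k$ with $K_n\neq K_{n+1}$. Hence at most $k^2-k$ integers $N\geq k+1$ are not good. The given interval contains $k^2-k+2$ integers, so at least two of them are good.

Let $N\geq k+1$ be good, and suppose that
\begin{equation}\label{eqnDec}
\Sigma(a)\equiv\xi^N+\gamma\,\xi^N\eta \bmod\mm^{N+2}
\end{equation}
for some $a$. Then $a \bmod T^k$ lies in $K_N=K_{N+2}$. So there is a tuple $b\equiv a\bmod T^k$ with $\Sigma(b)\in\mm^{N+2}$. Replace $a$ by $a-b$. This preserves (\ref{eqnDec}), and by Lemma~\ref{lemBol} we now have
\[
a_i\equiv\alpha_iT^N+\beta_iT^{N+1} \bmod T^{N+2}.
\]
The terms of degree $N$ in (\ref{eqnDec}) give $\sum\alpha_i\ell_i^N=\xi^N$. By Lemma~\ref{lemVdM}(1) we get $\alpha_0=1$ and $\alpha_i=0$ for $i\geq1$. The terms of degree $N+1$ then give
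\[
N\xi^{N-1}q+\beta_0\xi^{N+1}+\sum_{i=1}^k\beta_i\ell_i^{N+1}=\gamma\,\xi^N\eta.
\]
By Lemma~\ref{lemVdM}(2) this implies $Nq_1=\gamma$. Since $\gamma\neq0$, this equality holds for at most one $N$. So (\ref{eqnDec}) has no solution for at least one good $N$ in the interval.
\end{proof}

\begin{proposition}\label{prpBnd}
If $g\geq2k^2+6$, then $Y_g$ is not contained in a sum of $k$ curves.
\end{proposition}

\begin{proof}
Suppose that $Y_g\subset C_1+\dots+C_k$.

\textbf{Step 1: local decomposition of $u$.}
Let $\tilde C_i$ be the normalization of $C_i$. Some irreducible component of the preimage of $Y_g$ in $\prod\tilde C_i$ dominates $Y_g$. By generic smoothness it has a holomorphic section over a small open subset of $Y_g$, on which we may assume that $u$ is a chart. Using local coordinates on the $\tilde C_i$ we obtain
\[
u=\sum_{i=1}^k A_i(\tau_i(x,y)),
\]
where the $\tau_i$ are holomorphic functions and the $A_i$ are $\C^g$-valued holomorphic functions of one variable.

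Choose a general point $p=(x_0,y_0)$ of this open set. The constant $\tau_i$ only contribute a constant to $u$. The other ones have nonzero differential at $p$. If two of these differentials are proportional at $p$, then they are proportional everywhere. In that case one of the two functions is locally a function of the other, and we combine the two summands. We are left with at most $k$ functions, whose differentials at $p$ are pairwise independent. We normalize them to vanish at $p$.

Put $\xi=x-x_0$ and $\eta=y-y_0$. If one of our functions has linear part proportional to $\xi$, then we rescale it and call it $t_0$. Otherwise we put $t_0=\xi$. After adding general linear forms if necessary, we have $t_0,\dots,t_k$ as at the beginning of this section, and
\[
u_j-u_j(p)\in\cD\qquad\mbox{for } j=1,\dots,g.
\]

\textbf{Step 2: jets of solutions.}
Let
\[
P=\pa_\xi\pa_\eta-\frac{1}{3(x-y)}(\pa_\xi-\pa_\eta),
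\]
and let $2\leq n\leq g/2$. The operator $P$ induces a linear map $\mm/\mm^{n+1}\to R/\mm^{n-1}$. This map is surjective, because $\pa_\xi\pa_\eta$ maps the forms of degree $j+2$ onto the forms of degree $j$. Hence its kernel $J_n$ has dimension
\[
\binom{n+2}2-1-\binom n2=2n.
\]
By Lemma~\ref{lemEPD} the classes of the $u_j-u_j(p)$ lie in $J_n$. The dimension of their span is the rank of the matrix of derivatives of $u$ at $p$ of orders $1,\dots,n$. This rank is $2n$ by Proposition~\ref{prpOsc}. So these classes span $J_n$, and every element of $J_n$ is represented by an element of $\cD$.

\textbf{Step 3: conclusion.}
Let $\gamma=1/(3(x_0-y_0))$ and $k+1\leq N\leq k^2+2$. Then
\[
P(\xi^N+\gamma\,\xi^N\eta)\equiv N\gamma\,\xi^{N-1}-\gamma N\xi^{N-1}=0 \bmod\mm^N.
\]
Since $2(N+1)\leq 2k^2+6\leq g$, we can apply Step 2 with $n=N+1$. We find that $\xi^N+\gamma\,\xi^N\eta\in\cD+\mm^{N+2}$ for each such $N$. This contradicts Proposition~\ref{prpJet}.
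\end{proof}

\section{Higher-dimensional case}\label{secHigh}
Fix $m\in\{3,4,5\}$. Let $M\subset\C^m$ be the set of points with distinct nonzero coordinates. For $z\in M$ let $\Gamma_z$ be the smooth projective model of
\[
w^6=t^{6-m}\prod_{i=1}^m(t-z_i).
\]
These curves form a smooth family over $M$. Let $\zeta$ be a primitive sixth root of unity, and let $\sigma$ be the automorphism $(t,w)\mapsto(t,\zeta w)$.

There is a single point $Q$ over $t=z_1$. There are six points $P_j=\sigma^j(P_0)$ over $t=\infty$, where $P_0$ is the point at which $w/t$ equals $1$. The form $\theta=dt/w$ has a simple pole with residue $-\zeta^{-j}$ at $P_j$, and no other poles. By a \emph{period} of $\theta$ we mean its integral over a locally constant class in $H_1(\Gamma_z\setminus\{P_0,\dots,P_5\},\C)$, viewed as a multivalued function on $M$.

The following proposition is a form of the Euclidean case of \cite{DM}. We give a direct argument.

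\begin{proposition}\label{prpDM}
There are a finite \'etale cover $M'\to M$ and a morphism $M'\to E^{m-1}$ with the following property. If $v$ is a local lift of this morphism to $\C^{m-1}$, then the components of $v$ and the periods of $\theta$ span the same space of functions modulo constants.
\end{proposition}

\begin{proof}
Let $H_+$ and $H_-$ be the eigenspaces of $\sigma^*$ on $H^1(\Gamma_z,\C)$ for $\zeta$ and $\zeta^{-1}$. They are complex conjugate. The corresponding local systems on the $t$-line have nontrivial monodromy at exactly $m+1$ points, so both spaces have dimension $m-1$.

A holomorphic form in $H_-$ can be written as $h(t)\theta$ with $h$ rational. Regularity over the finite points forces $h$ to be a polynomial, and regularity at $P_0$ forces $h(\infty)=0$. So $h=0$. Hence $H_-$ is of type $(0,1)$ and $H_+$ is of type $(1,0)$.

Let $B_z\subset\Jac(\Gamma_z)$ be the image of $\pi=(1-\sigma^2)(1-\sigma^3)$. Its first cohomology is $H_+\oplus H_-$, and $\sigma$ acts on its Lie algebra as the scalar $\zeta$. Its period lattice is therefore a free $\Z[\zeta]$-module, and $B_z\cong E^{m-1}$. The monodromy preserves this lattice, the decomposition $H_+\oplus H_-$, and the definite Hermitian form on $H_+$. So the monodromy group is finite, and on a finite \'etale cover $M'$ the variation of Hodge structure $H_1(B_z,\Z)$ is constant. An abelian scheme over a smooth variety is determined by this variation \cite[4.4.3]{Del}. Hence the family of the $B_z$ is constant over $M'$, and the section $\pi(P_0-Q)$ defines a morphism $M'\to E^{m-1}$.

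The endomorphism $\pi^*$ acts on $H_+$ as a nonzero scalar. So, modulo constants, the components of $v$ span the space of the functions
\[
I_\omega=\int_Q^{P_0}\omega,
\]
where $\omega$ runs through the families of holomorphic forms whose class is a flat section of $H_+$. Such forms have constant periods. Since $\sigma$ fixes $Q$, we have $\int_Q^{P_j}\omega=\zeta^jI_\omega$ modulo constants.

Choose cycles $a_r,b_r$ which avoid the $P_j$ and cut $\Gamma_z$ into a standard polygon. The reciprocity law for differentials of the first and third kind \cite[Chapter 2, Section 2]{GHbook} states that
\[
\sum_r\left(\int_{a_r}\omega\int_{b_r}\theta-\int_{b_r}\omega\int_{a_r}\theta\right)
=2\pi\sqrt{-1}\,\sum_{j=0}^5\res_{P_j}(\theta)\int_Q^{P_j}\omega.
\]
Modulo constants, the right hand side is a fixed nonzero multiple of $I_\omega$. Up to sign, the left hand side is the period of $\theta$ over a cycle which is Poincar\'e dual to $\omega$.

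It remains to see that all periods arise in this way. The residues of $\theta$ are constant, so modulo constants a period depends only on the class of the cycle in $H_1(\Gamma_z,\C)$. Since $\sigma^*\theta=\zeta^{-1}\theta$, only one eigenspace of $H_1(\Gamma_z,\C)$ contributes, namely the linear dual of $H_-$. The cup product pairs $H_-$ perfectly with $H_+$, so this eigenspace is the Poincar\'e dual of $H_+$.
\end{proof}

We have $\pa\theta/\pa z_i=\theta/(6(t-z_i))$. By partial fractions it follows that every period of $\theta$ satisfies
\begin{equation}\label{eqnSys}
6(z_i-z_j)\,\pa_i\pa_jv=\pa_iv-\pa_jv\qquad(i\neq j).
\end{equation}
Constants also satisfy these equations, and hence so does the map $v$ of Proposition~\ref{prpDM}. The equations are invariant under simultaneous translation of the $z_i$. So for $c\in\C$ the map
\[
v_c(x)=v(x_1-c,\dots,x_m-c)
\]
satisfies (\ref{eqnSys}) in the variables $x_i$.

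\begin{lemma}\label{lemInd}
Let $n\geq1$, and let $x\in\C^m$ have distinct coordinates. There are $c_1,\dots,c_r\in\C\setminus\{x_1,\dots,x_m\}$ such that for $u=(v_{c_1},\dots,v_{c_r})$, with any choice of branches, the $mn$ vectors
\[
\pa_i^ju(x),\qquad 1\leq i\leq m,\quad 1\leq j\leq n,
\]
are linearly independent.
\end{lemma}

\begin{proof}
Consider the operators $D=\sum_{i=1}^m\sum_{j=1}^na_{ij}\pa_i^j$ with constant coefficients. They form a finite-dimensional space, and they kill constants. By Proposition~\ref{prpDM} it suffices to show that for each $D\neq0$ there are a period $I$ and a number $c$ such that $DI(x_1-c,\dots,x_m-c)\neq0$.

Choose $i$ and $j$ such that $a_{ij}\neq0$, with $j$ maximal for this $i$. For small $z_i$ let $I=\int_0^{z_i}\theta$. The function $w$ has nontrivial monodromy at both end points. So $I$ is a nonzero constant multiple of the integral over a Pochhammer contour, and hence is a period. The substitution $t=z_i\tau$ shows that
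\[
I=z_i^{(m-1)/6}h(z),
\]
where $h$ is holomorphic and nonzero at $z_i=0$, as long as the other $z_l$ are nonzero.

Now put $z_l=x_l-c$ and let $c$ tend to $x_i$. Since $(m-1)/6$ is not an integer, $\pa_i^jI$ has order exactly $(m-1)/6-j$ in $z_i$. All other terms of $DI$ have larger order. Hence $DI\neq0$ for $c\neq x_i$ close to $x_i$.
\end{proof}

\begin{proposition}\label{prpHigh}
Let $m\in\{3,4,5\}$ and $n\geq2$. There is an $m$-dimensional variety $Y$ which generates an abelian variety of dimension at least $mn$, has $o_j(Y)=mj$ for $j\leq n$, and is not a sum of two subvarieties of positive dimension.
\end{proposition}

\begin{proof}
Take $c_1,\dots,c_r$ as in Lemma~\ref{lemInd}. Let $U\subset\C^m$ be the set of points whose coordinates are distinct and different from the $c_l$. Pull back $M'\to M$ under the $r$ translations $U\to M$, and let $X$ be a connected component of the fiber product of these covers. We obtain a morphism $X\to E^{(m-1)r}$ with local lift $u$. Translate the closure of the image so that it contains the origin, call it $Y$, and let $A$ be the abelian subvariety it generates.

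By Lemma~\ref{lemInd} the vectors $\pa_i^ju$ with $1\leq j\leq n$ are independent at a general point of $X$. In particular, $u$ is a chart there. By differentiating (\ref{eqnSys}) we see that the pure derivatives of order at most $j$ span $T^j$. Hence $o_j(Y)=mj$ for $j\leq n$, and $\dim A\geq mn$. The last assertion follows from (\ref{eqnSys}) and Lemma~\ref{lemNoSum}.
\end{proof}

\begin{theorem}\label{mainThm}
Let $E$ be the elliptic curve with $j$-invariant $0$.
\begin{enumerate}
\item For every $g\geq5$ there is a surface of general type $Y\subset E^g$ which generates $E^g$ and satisfies a Laplace equation, but which is neither a sum of two curves nor dominated by a product of curves. It has $o_n(Y)=\min(2n,g)$ for all $n\geq1$. If $2k^2+6\leq g$, then it is not contained in a sum of $k$ curves.
\item For $m=3,4,5$ there are $m$-dimensional varieties $Y$, generating abelian varieties of arbitrarily large dimension, such that $o_2(Y)=2m$ and $Y$ is not a sum of two subvarieties of positive dimension.
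\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Corollary~\ref{corSurf} and Proposition~\ref{prpBnd}. Part (2) follows from Proposition~\ref{prpHigh}.
\end{proof}

\end{document}
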